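\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On non-ergodic directions of compact group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of directions in which a compact group extension of a translation flow, with dense holonomy, fails to be ergodic. For finite groups, Masur's theorem bounds the Hausdorff dimension of this set by $1/2$. We show that no bound smaller than $1$ holds for compact groups. The dimension can be arbitrarily close to $1$ for the circle and for $SU(2)$, and it can equal $1$ for a compact metrizable group. On the other hand, for every surface and every extension, the set is null for the Hausdorff measure with gauge $r\log(1/r)$.
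\end{abstract}
\maketitle

\section{Introduction}
Kerckhoff, Masur and Smillie \cite{KMS} proved that the straight line flow on a compact translation surface is uniquely ergodic in almost every direction. Masur \cite{Mas} then showed that the exceptional directions form a set of Hausdorff dimension at most $1/2$, whatever the genus, and Cheung \cite{Che} showed that this value is attained.

In this paper we ask whether Masur's theorem survives when the flow is extended by a compact group.

An extension by a finite group is again a compact translation surface, so the bound $1/2$ holds for it. Since the bound does not depend on the order of the group, it holds for profinite groups as well. Over a square-tiled surface, extensions of this kind branched only at the corners have just countably many non-ergodic directions, by the Veech dichotomy \cite{V89}.

The ergodic theory of non-abelian extensions of this type goes back to Veech \cite{V75}. For connected groups, much of the literature concerns \emph{typical} data. Scheglov \cite{Sch} obtained weak mixing for typical compact Lie extensions of typical interval exchanges. Pilatowsky-Cameo, Dag, Ho and Choi \cite{PDHC} studied the equidistribution of products of a typical pair of unitary matrices along Fibonacci-type words, which corresponds to fixing a direction on the once-punctured torus. The circle extensions which detect eigenvalues of the flow are treated in \cite{AD,F22,ACF}.

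Here the surface and the extension are fixed and arbitrary, and only the direction varies. We answer the question above in the negative, and we prove a weaker bound which is always valid.

\subsection*{Statement of the results}
Let $X$ be a compact connected translation surface, let $\Sigma\subset X$ be a non-empty finite set containing the cone points, and put $X^\circ=X\setminus\Sigma$. Let $G$ be a compact metrizable group. By a \emph{$G$-extension} we mean a homomorphism $\rho:\pi_1(X^\circ)\to G$ \emph{with dense image}. It defines the flat bundle
\[
X_\rho=(\widetilde{X^\circ}\times G)/\pi_1(X^\circ).
\]
The flow in direction $\theta\in\R/2\pi\Z$ lifts horizontally to $X_\rho$. The lift preserves the measure given locally by area times Haar measure. We write $\NE(\rho)$ for the set of $\theta$ for which the lift is not ergodic.

Our main theorem is the following.

\begin{thm}\label{thm:main}
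Let $\mathcal H^h$ be the Hausdorff measure with gauge $h(r)=r\log(1/r)$.
\begin{enumerate}
\item For every $X$, $\Sigma$, $G$ and every $G$-extension $\rho$,
\[
\mathcal H^h(\NE(\rho))=0.
\]
\item For every $\varepsilon>0$ there are an $\R/\Z$-extension of a square-tiled surface and an $SU(2)$-extension of the once-punctured torus, each satisfying
\[
\dim_H\NE(\rho)>1-\varepsilon.
\]
\item There are a compact metrizable group $G$ and a $G$-extension of the once-punctured torus with $\dim_H\NE(\rho)=1$.
\end{enumerate}
\end{thm}

The $SU(2)$ example has an elementary formulation. There are two matrices generating a dense subgroup of $SU(2)$, and a set of slopes of dimension greater than $1-\varepsilon$, such that the partial products of the matrices along Sturmian words of these slopes are not dense.

Part (1) rests on a criterion for ergodicity in an individual direction. To state it we need a definition.

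\begin{defn}
Put $v_\theta=(\cos\theta,\sin\theta)$. Let $X_{t,\theta}$ denote $X$ with the flat metric in which $e^tv_\theta$ and $e^{-t}v_{\theta+\pi/2}$ are orthonormal. For $\ell>0$, let $\mathcal T(\theta,\ell)$ be the set of $t\ge0$ for which every saddle connection of $(X_{t,\theta},\Sigma)$ has length at least $\ell$.
\end{defn}

\begin{thm}\label{thm:criterion}
For every $G$-extension $\rho$ there is a countable family $\mathcal F$ of positive harmonic functions on the unit disc with the following property. If $\theta\in\NE(\rho)$, then some $H\in\mathcal F$ satisfies
\[
\int_{\mathcal T(\theta,\ell)}\frac{dt}{H(e^{2i\theta}\tanh t)}<\infty
\qquad\text{for every }\ell>0.
\]
\end{thm}

We leave two questions open. We do not know whether $\dim_H\NE(\rho)<1$ for each fixed extension by a compact \emph{Lie} group. We also do not know whether (1) holds for the gauges $r\log^c(1/r)$ with $c>1$.

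\subsection*{Organization of the paper}
In \S\ref{sec:criterion} we prove Theorem~\ref{thm:criterion}, by bounding from both sides the energy of a smoothed invariant section.

In \S\ref{sec:upper} we deduce part (1) of Theorem~\ref{thm:main} by a covering argument.

In \S\ref{sec:steer} we show that a weak enough shear action can be steered to the origin along a set of directions of almost full dimension.

In \S\ref{sec:examples} we apply this to cohomology classes and to traces of matrices, proving parts (2) and (3).

\section{Proof of an ergodicity criterion}\label{sec:criterion}
Fix a flat Hermitian bundle $V$ of finite rank over $X^\circ$. We write $L^2$ for its square-integrable sections, with inner product linear in the first variable, and $C_c^\infty$ for its smooth compactly supported sections. Covariant derivatives in constant directions commute, and they are skew-symmetric on $C_c^\infty$. Parallel transport along the flow in any direction defines a strongly continuous unitary group on $L^2$.

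Let $\partial_\theta$ be the derivative along $v_\theta$. All the surfaces $X_{t,\theta}$ have the same area form, and the Dirichlet energy on $X_{t,\theta}$ is
\[
E_{t,\theta}(w)=e^{2t}\|\partial_\theta w\|^2+e^{-2t}\|\partial_{\theta+\pi/2}w\|^2 .
\]
Call a smooth section \emph{admissible} if it is parallel in a punctured neighbourhood of $\Sigma$. Call $\psi$ a \emph{divergence} if $\psi=\partial_xF_1+\partial_yF_2$ with $F_1,F_2\in C_c^\infty$.

We start with the lower bound for the energy. The idea of its proof, which passes from the isometry between the two Cauchy--Riemann operators to a harmonic function on the disc, is due to Forni \cite{F97} in the scalar case.

\begin{lem}\label{lem:harmonic}
For every divergence $\psi\neq0$ there is a positive harmonic function $H_\psi$ on the unit disc such that
\[
|\langle w,\psi\rangle|^2\le H_\psi(e^{2i\theta}\tanh t)\,E_{t,\theta}(w)
\]
for all $t\ge0$, all $\theta$ and all admissible $w$.
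\end{lem}

\begin{proof}
Multiplying by logarithmic cutoffs at $\Sigma$ approximates an admissible section, in $L^2$ and in energy, by elements of $C_c^\infty$. So assume $w\in C_c^\infty$.

Two integrations by parts show that $\langle\partial_\theta w,\partial_{\theta+\pi/2}w\rangle$ is real. Hence
\begin{equation}\label{eq:CR}
E_{t,\theta}(w)=\|e^t\partial_\theta w\pm ie^{-t}\partial_{\theta+\pi/2}w\|^2 .
\end{equation}
Put $\partial=\partial_x-i\partial_y$ and $\bar\partial=\partial_x+i\partial_y$. By \eqref{eq:CR} we have $\|\partial w\|=\|\bar\partial w\|$, so there is a contraction $U$ of $L^2$ with $U\partial w=\bar\partial w$ for all $w\in C_c^\infty$. Also
\[
|\langle w,\psi\rangle|\le(\|F_1\|+\|F_2\|)\,\|\partial w\|,
\]
so there is a non-zero $f\in L^2$ with $\langle w,\psi\rangle=\langle\partial w,f\rangle$ for all such $w$.

For $|z|<1$ put $f_z=(1+zU^*)^{-1}f$ and
\[
H_\psi(z)=\operatorname{Re}\langle(1-zU^*)f_z,f\rangle .
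\]
This is the real part of a holomorphic function. Substituting $f=(1+zU^*)f_z$ gives
\begin{equation}\label{eq:positive}
H_\psi(z)=\|f_z\|^2-|z|^2\|U^*f_z\|^2\ge(1-|z|^2)\|f_z\|^2>0 .
\end{equation}

Now take $z=e^{2i\theta}\tanh t$. We have $\partial_\theta-i\partial_{\theta+\pi/2}=e^{i\theta}\partial$ and $\partial_\theta+i\partial_{\theta+\pi/2}=e^{-i\theta}\bar\partial$. Therefore
\[
e^t\partial_\theta w-ie^{-t}\partial_{\theta+\pi/2}w
=e^{i\theta}\cosh t\cdot(1+\bar zU)\partial w ,
\]
and \eqref{eq:CR} gives $\|(1+\bar zU)\partial w\|^2=(1-|z|^2)E_{t,\theta}(w)$. Since
\[
\langle w,\psi\rangle=\langle(1+\bar zU)\partial w,f_z\rangle,
\]
the lemma follows from the Cauchy--Schwarz inequality and \eqref{eq:positive}.
\end{proof}

The next lemma is the upper bound. Estimates of this kind along a Teichm\"uller ray also underlie Trevi\~no's ergodicity criterion for surfaces \cite{Tre}.

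\begin{lem}\label{lem:energy}
Let $u\in L^2$ be invariant under the flow in direction $\theta$, and let $\psi\in C_c^\infty$ satisfy $\langle u,\psi\rangle\ne0$. For every $\ell>0$ there is an integrable function $\mathcal E$ on $[0,\infty)$ with the following property. For all sufficiently large $t\in\mathcal T(\theta,\ell)$, some admissible section $w_t$ satisfies
\[
|\langle w_t,\psi\rangle|\ge\tfrac12|\langle u,\psi\rangle|,
\qquad E_{t,\theta}(w_t)\le\mathcal E(t).
\]
\end{lem}

\begin{proof}
Let $0<r<\ell/10$ be a number to be chosen below, independently of $t$. Let $\kappa\ge0$ be a smooth even function of integral one supported in $[-r,r]$. Let $(W^s)$ be the unitary group of the flow in direction $\theta+\pi/2$, and put
\[
K_t=\int\kappa(b)W^{be^{-t}}db,\qquad K_t'=\int\kappa'(b)W^{be^{-t}}db .
\]
Then $\|K_t\|\le1$, and $K_tu\to u$ as $t\to\infty$. The Fourier transform of $\kappa'$ vanishes at the origin and decays rapidly, so the spectral theorem gives
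\begin{equation}\label{eq:square}
\int_0^\infty\|K_t'u\|^2dt
\le\|u\|^2\int_0^\infty|\widehat{\kappa'}(\xi)|^2\frac{d\xi}{\xi}<\infty .
\end{equation}

Fix $t\in\mathcal T(\theta,\ell)$ and work in the metric of $X_{t,\theta}$, with frame $e_1=e^tv_\theta$, $e_2=e^{-t}v_{\theta+\pi/2}$. Let $d$ be the distance to $\Sigma$. The balls of radius $5r$ about the points of $\Sigma$ are disjoint Euclidean cones.

\emph{Smoothing away from $\Sigma$.} A point $p$ with $d(p)>2r$ is the centre of an immersed disc of radius $d(p)$ in $X^\circ$. We trivialize $V$ over this disc by parallel transport and set
\[
u_t(p)=\iint\kappa(a)\kappa(b)\,u(p+ae_1+be_2)\,da\,db .
\]
This is a smooth section over $\{d>2r\}$. By invariance, on each such disc $u$ agrees almost everywhere with a function of $b$ alone. Hence, almost everywhere on $\{d>2r\}$,
\begin{equation}\label{eq:smooth}
u_t=K_tu,\qquad\nabla_{e_1}u_t=0,\qquad\nabla_{e_2}u_t=-K_t'u .
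\end{equation}

\emph{Filling in near $\Sigma$.} For $q\in\Sigma$ let $\Omega_q$ be the annulus $\{3r<d<4r\}$ about $q$. Let $c_q$ be the orthogonal projection of $u_t$, in $L^2(\Omega_q)$, onto the parallel sections over $\Omega_q$. It extends to a parallel section over the punctured cone. Since $V$ has finite rank, Rellich's theorem and scaling give the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|u_t-c_q\|_{L^2(\Omega_q)}\le Cr\|\nabla u_t\|_{L^2(\Omega_q)} .
\end{equation}
Here $C$ depends only on the cone angle at $q$ and on the conjugacy class of the monodromy about $q$. In particular it does not depend on $t$.

Fix a smooth $\chi:\R\to[0,1]$ which vanishes on a neighbourhood of $(-\infty,3]$ and equals $1$ on a neighbourhood of $[4,\infty)$. Define
\[
w_t=c_q+\chi(d/r)(u_t-c_q)
\]
on the ball of radius $4r$ about $q$, and $w_t=u_t$ outside these balls. This section is admissible. By \eqref{eq:smooth} and \eqref{eq:poincare},
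\[
E_{t,\theta}(w_t)\le C'\|K_t'u\|^2
\]
with $C'$ independent of $t$. We take the right hand side as $\mathcal E(t)$, which is integrable by \eqref{eq:square}.

\emph{The pairing with $\psi$.} Put $D=\{d<4r\}$. Its area is at most $C''r^2$, where $C''$ depends only on the cone angles. The pointwise norm of $c_q$ is constant, and in $L^2(\Omega_q)$ both $c_q$ and $u_t-c_q$ have norm at most that of $u_t$. Therefore
\[
\|w_t\|_{L^2(D)}\le\bigl(\sqrt{16/7}+1\bigr)\|K_tu\|\le3\|u\| .
\]
As $w_t=K_tu$ outside $D$, we get
\[
|\langle w_t-K_tu,\psi\rangle|\le4\sqrt{C''}\,r\,\|u\|\,\|\psi\|_\infty .
\]
Choose $r$ so that this is at most $\frac14|\langle u,\psi\rangle|$. The lemma now follows from $K_tu\to u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The group $G$ has countably many irreducible unitary representations $\pi$, all of finite dimension. Let $V_\pi$ be the flat bundle with holonomy $\pi\circ\rho$. For each $\pi$ choose a countable set of non-zero divergences which is $L^2$-dense in the space of all divergences of $V_\pi$. Let $\mathcal F$ consist of the corresponding functions $H_\psi$.

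By the Peter--Weyl theorem, $L^2(X_\rho)$ is a direct sum of copies of the spaces $L^2(X^\circ,V_\pi)$, and the flow acts on each by parallel transport. Since $\rho$ has dense image, the parallel sections account only for the constant functions on $X_\rho$. So if $\theta\in\NE(\rho)$, some $V_\pi$ has an invariant section $u$ which is not parallel.

A section orthogonal to all divergences has vanishing weak derivatives and is therefore parallel. Thus $\langle u,\psi\rangle\ne0$ for one of the chosen $\psi$. Lemmas~\ref{lem:harmonic} and~\ref{lem:energy} give
\[
\frac1{H_\psi(e^{2i\theta}\tanh t)}\le\frac{4\,\mathcal E(t)}{|\langle u,\psi\rangle|^2}
\]
for all large $t\in\mathcal T(\theta,\ell)$. The left hand side is bounded on bounded sets of $t$, so its integral over $\mathcal T(\theta,\ell)$ is finite.
\end{proof}

\section{Bounding the exceptional set}\label{sec:upper}
Masur's argument has two steps: a non-ergodic direction gives a divergent Teichm\"uller ray, and divergent rays are rare. The first step is not available for compact extensions, and Theorem~\ref{thm:criterion} takes its place. For the second we use the following theorem of Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik.

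\begin{thm}[\cite{AAEKMU}]\label{thm:divergent}
For any translation surface, consider the directions whose Teichm\"uller ray spends an asymptotically zero proportion of time in each compact subset of the stratum. They form a set of Hausdorff dimension at most $1/2$.
\end{thm}

Some points of $\Sigma$ may be regular. To account for them, add a point to $\Sigma$ if its cardinality is odd, and apply Theorem~\ref{thm:divergent} to a double cover branched over the resulting set. Saddle connections of $(X,\Sigma)$ lift to concatenations of saddle connections of the cover. We conclude that there is a set $\mathcal D$ of dimension at most $1/2$ such that, for each $\theta\notin\mathcal D$, some $\mathcal T(\theta,\ell)$ has positive upper density.

We also need a standard estimate on the radial growth of harmonic functions, whose proof we include.

\begin{lem}\label{lem:cover}
Let $H$ be a positive harmonic function on the unit disc. Then
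\[
\mathcal H^h\Bigl(\Bigl\{\theta:\ \sup_{t\ge1}t^{-1}H(e^{2i\theta}\tanh t)=\infty\Bigr\}\Bigr)=0 .
\]
\end{lem}

\begin{proof}
Write $H$ as the Poisson integral of a finite measure $\sigma$ on the circle, and let $I(\varphi,r)$ be the arc of radius $r$ about $\varphi$. Put $\delta=1-\tanh t$, so that $\delta\ge e^{-2t}$. A dyadic decomposition of the Poisson kernel gives
\[
H(e^{i\varphi}\tanh t)\ll\delta^{-1}\sum_{j\ge0}4^{-j}\sigma(I(\varphi,2^j\delta)).
\]
If $\sigma(I(\varphi,r))\le Mh(r)$ for all $r\le1/e$, then for $t\geq1$ the right hand side is $O(Mt+\|\sigma\|)$.

Fix a large $M$. For every $\theta$ in the set under consideration, we have shown that there is $r\le1/e$ with $\sigma(I(2\theta,r))>Mh(r)$. Necessarily $r\le\|\sigma\|/M$. The Vitali covering lemma selects disjoint arcs among these, of radii $r_j$, whose fivefold enlargements cover all the points $2\theta$ in question. We have
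\[
\sum_jh(10r_j)\le10\sum_jh(r_j)\le10\|\sigma\|/M .
\]
The preimage of an arc under $\theta\mapsto2\theta$ consists of two shorter arcs. Letting $M\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\theta\in\NE(\rho)\setminus\mathcal D$. Choose $\ell$ so that $\mathcal T(\theta,\ell)$ has positive upper density. Then the integral of $1/t$ over $\mathcal T(\theta,\ell)\cap[1,\infty)$ diverges. By Theorem~\ref{thm:criterion}, the function $t^{-1}H(e^{2i\theta}\tanh t)$ must be unbounded on $[1,\infty)$ for some $H\in\mathcal F$. Since $\mathcal F$ is countable and $\mathcal H^h(\mathcal D)=0$, Lemma~\ref{lem:cover} finishes the proof.
\end{proof}

\section{Constructing many contracting directions}\label{sec:steer}
Avila and Delecroix \cite{AD} produced sets of non-weakly mixing directions of positive dimension by choosing words in a Veech group along which a cohomology class is contracted. We follow the same general plan. To obtain almost full dimension, we use actions so close to the identity that very long arbitrary words can be inserted between consecutive corrections.

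Put
\[
\sR=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sS=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The group $\Gamma=\langle\sR^2,\sS^2\rangle$ is free on these generators, and the principal congruence subgroup $\Gamma(2)\le SL_2(\Z)$ equals $\{\pm1\}\times\Gamma$. We extend actions of $\Gamma$ to $\Gamma(2)$ by letting $-1$ act trivially. A \emph{positive word} is a finite product of copies of $\sR$ and $\sS$.

\begin{defn}
Consider a right action of $\Gamma$ on a set $Z$, a subset $Z_0\subset Z$ and real functions $x,y$ on $Z$. We call these data \emph{$\mu$-slow} if the following holds at each point of $Z_0$ where $|x|,|y|\le2$. The images of the point under $\sR^{\pm2}$ and $\sS^{\pm2}$ lie in $Z_0$, and their coordinates are respectively
\[
(x\pm\mu'y,\ y)\qquad\text{and}\qquad(x,\ y\pm\mu'x).
\]
Here $\mu'\in[\mu,2\mu]$ may depend on the point, the generator and the sign.
\end{defn}

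\begin{prop}\label{prop:steer}
Let $\varepsilon>0$. For every sufficiently small $\mu>0$ there is a finite set $\mathcal M\subset\Gamma(2)$ of positive words, each containing both letters, with the following property. Given $\mu$-slow data and a point $p_0\in Z_0$ with coordinates $(1,-1)$, there is a set $\mathcal C$ of directions with $\dim_H\mathcal C>1-\varepsilon$ such that each $\theta\in\mathcal C$ admits a sequence $g_k=m_1\cdots m_k$, with $m_i\in\mathcal M$, satisfying for all $k\ge0$:
\begin{enumerate}
\item[(a)] $v_\theta\in g_k\R_{\ge0}^2$;
\item[(b)] $p_0g_k\in Z_0$, and both coordinates of $p_0g_k$ are at most $2^{1-k}$ in absolute value.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a small $\eta>0$. Let $N$ be the largest even integer not exceeding $\mu^{-1/4}$.

\emph{Free words.} Let $a_i$ and $q_i$ denote the partial quotients and the denominators of the convergents of a number in $(0,1)$. By L\'evy's theorem, $N^{-1}\log q_N\to\beta=\pi^2/(12\log2)$ almost everywhere. For each $i$, the set where $a_i>N^2$ has measure at most $2/N^2$. So for large $N$ the conditions
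\[
\max_{i\le N}a_i\le N^2,\qquad e^{(\beta-\eta)N}\le q_N\le e^{(\beta+\eta)N}
\]
hold on a set of measure at least $1/2$. A tuple $(a_1,\dots,a_N)$ determines an interval of length at most $q_N^{-2}$. Hence at least $e^{2(\beta-2\eta)N}$ tuples satisfy these conditions.

For each such tuple form the word
\[
\sR^{a_1}\sS^{a_2}\cdots\sR^{a_{N-1}}\sS^{a_N}\sR ,
\]
and append at most three letters to obtain an element of $\Gamma(2)$. Let $\mathcal W$ be the resulting set. No word of $\mathcal W$ is a prefix of another. Each has norm $O(q_N)$ and at most $N^3+4$ letters. As $\Gamma$ has finite index in $SL_2(\Z)$, each is, up to sign, a product of at most $CN^3$ elements $\sR^{\pm2},\sS^{\pm2}$, with $C$ absolute. Define
\[
\mathcal M=\{w\sR^{2P}\sS^{2Q}:\ w\in\mathcal W,\ 1\le P,Q\le2/\mu\}.
\]
Since $1/\mu\le(N+2)^4$, for small $\mu$ the operator norms of these matrices are at most $\Lambda=e^{(\beta+2\eta)N}$.

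\emph{Corrections.} Suppose that $0<\lambda\le1$ and that $p\in Z_0$ satisfies
\begin{equation}\label{eq:target}
|x-\lambda|\le\lambda/20,\qquad|y+\lambda|\le\lambda/20 .
\end{equation}
We claim that for every $w\in\mathcal W$ there are $1\le P,Q\le2/\mu$ such that $pw\sR^{2P}\sS^{2Q}$ lies in $Z_0$ and satisfies \eqref{eq:target} with $\lambda/2$ in place of $\lambda$.

Apply the generators making up $w$ one at a time. Throughout this process the coordinates move by at most
\[
1.05\,\lambda\bigl((1+2\mu)^{CN^3}-1\bigr)\le\lambda/20,
\]
because $\mu N^3\le1/N$. So the point stays in $Z_0$, and at $pw$ both $x$ and $-y$ lie in $[0.9\lambda,1.1\lambda]$.

Next apply $\sR^2$ until $x\le\lambda/2$ for the first time. Each application lowers $x$ by an amount in $[0.9\mu\lambda,2.2\mu\lambda]$. Then apply $\sS^2$ until $y\ge-\lambda/2$ for the first time. Each application raises $y$ by an amount in $[0.4\mu\lambda,\mu\lambda]$. For $\mu\le1/100$, each of the two stages takes between $1$ and $2/\mu$ steps and overshoots by at most $\lambda/40$. This proves the claim.

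Starting from $p_0$ with $\lambda=1$, we thus attach to every sequence $(w_k)\in\mathcal W^{\mathbb N}$ a sequence $g_k$ satisfying (b), where $g_k$ depends only on $w_1,\dots,w_k$.

\emph{Dimension.} The cones $g_k\R_{\ge0}^2$ are nested. The sine of the opening angle of such a cone is the reciprocal of the product of the lengths of the columns of $g_k$. So the angle tends to zero and is at least $\Lambda^{-2k}$. Let $\mathcal C$ be the set of limiting directions. Then (a) holds.

The cones $\sR\R_{\ge0}^2$ and $\sS\R_{\ge0}^2$ have disjoint interiors, and no word of $\mathcal W$ is a prefix of another. Hence the $|\mathcal W|^k$ cones of level $k$ have disjoint interiors, and an arc of length at most $\Lambda^{-2k}$ meets at most three of them. The image on $\mathcal C$ of the uniform measure on $\mathcal W^{\mathbb N}$ gives such an arc mass at most $3|\mathcal W|^{-k}$. By the mass distribution principle,
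\[
\dim_H\mathcal C\ge\frac{\log|\mathcal W|}{2\log\Lambda}\ge\frac{\beta-2\eta}{\beta+2\eta}.
\]
This exceeds $1-\varepsilon$ if $\eta$ is small.
\end{proof}

\begin{rem}
Since $\mathcal M$ is finite and its words contain both letters, the slopes in $\mathcal C$ are irrational with bounded partial quotients. On a square-tiled surface their Teichm\"uller rays are bounded.
\end{rem}

\section{Large exceptional sets for the circle and for $SU(2)$}\label{sec:examples}

\subsection{Circle extensions of a staircase}
We use finite quotients of the staircase surface of \cite{HHW}, with the affine multitwists of Thurston's construction \cite{Thu}. That a contracted cohomology class gives a coboundary is a known principle, see \cite{MMY,FU}. We prove the case we need directly.

Let $n$ be large and odd. Take unit squares $Q_j$, $j\in\Z/2n\Z$, with coordinates $(\xi_1,\xi_2)$. Glue them so that $C_j=Q_j\cup Q_{j+1}$ is a cylinder of circumference $2$, horizontal for even $j$ and vertical for odd $j$. This gives a connected square-tiled surface $X$. Let $\Sigma$ be the set of corners.

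Fix a smooth function $\chi$ of integral one, compactly supported in $(0,1)$. Let $\eta_j$ be the closed form supported in $C_j$ which equals $\chi(\xi_2)d\xi_2$ there for even $j$, and $\chi(\xi_1)d\xi_1$ for odd $j$. Let $\gamma_i$ be the core curve of $C_i$, oriented rightwards or upwards. Then $\int_{\gamma_i}\eta_j$ equals $1$ if $j=i\pm1$, and $0$ otherwise.

The map $(\xi_1,\xi_2)\mapsto(\xi_1+2\xi_2,\xi_2)$ of the horizontal cylinders fixes their boundaries. It therefore defines an affine homeomorphism $\Phi_{\sR^2}$ of $X$. Define $\Phi_{\sS^2}$ in the same way on the vertical cylinders, and extend to a homomorphism $g\mapsto\Phi_g$ on $\Gamma(2)$ with $\Phi_{-1}=\mathrm{id}$. The derivative of $\Phi_g$ is $\pm g$.

The map $\Phi_{\sR^2}$ sends the homology class of a closed curve $\gamma$ to
\[
\gamma+\sum_{i\text{ even}}\Bigl(\int_\gamma\eta_i\Bigr)\gamma_i .
\]
So on cohomology $\Phi_{\sR^2}^*$ fixes $\eta_j$ for even $j$, and adds $\eta_{j-1}+\eta_{j+1}$ to $\eta_j$ for odd $j$. The same holds for $\Phi_{\sS^2}^*$ with the parities exchanged. Put
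\[
\varphi=\frac{\pi(n-1)}{2n},\qquad\mu=2\cos\varphi=2\sin\frac{\pi}{2n},
\]
and
\[
\omega(x,y)=x\sum_{j\text{ even}}\cos(j\varphi)\,\eta_j+y\sum_{j\text{ odd}}\cos(j\varphi)\,\eta_j .
\]
The coefficients are well defined because $n$ is odd. Using the identity $\cos((j-1)\varphi)+\cos((j+1)\varphi)=\mu\cos(j\varphi)$, we find that in cohomology
\begin{equation}\label{eq:shear}
\Phi_{\sR^2}^*\omega(x,y)=\omega(x+\mu y,y),\qquad
\Phi_{\sS^2}^*\omega(x,y)=\omega(x,y+\mu x).
\end{equation}

Let $\omega_0=\omega(1,-1)$. Consider the circle extension whose flow on $X^\circ\times\R/\Z$ adds to the second coordinate the integral of $\omega_0$ along the orbit. Its holonomy group is the group of periods of $\omega_0$ modulo $1$. The period over $\gamma_0$ is $-\mu$. As $\mu$ is an algebraic integer in $(0,1)$, it is irrational, and the holonomy is dense.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for the circle]
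The shears in \eqref{eq:shear} define $\mu$-slow data with $Z=Z_0=\R^2$. Take $n$ so large that Proposition~\ref{prop:steer} applies. We show that every $\theta\in\mathcal C$ is non-ergodic.

Let $g_k=m_1\cdots m_k$ be a sequence attached to $\theta$, and put $\omega_k=\omega(p_0g_k)$. By \eqref{eq:shear},
\[
\Phi_{m_k}^*\omega_{k-1}-\omega_k=df_k
\]
for a continuous function $f_k$ on $X$, which we normalize to have mean zero. For given $m_k$, this function depends linearly on $p_0g_{k-1}\in\R^2$. As $\mathcal M$ is finite, (b) gives $\|f_k\|_\infty\ll2^{-k}$. Hence
\[
F=\sum_{k\ge1}f_k\circ\Phi_{g_k}^{-1}
\]
is continuous. Telescoping, we obtain
\begin{equation}\label{eq:telescope}
\omega_0=(\Phi_{g_k}^{-1})^*\omega_k+d\Bigl(\sum_{i=1}^kf_i\circ\Phi_{g_i}^{-1}\Bigr).
\end{equation}

By (a), the vector $g_k^{-1}v_\theta$ has non-negative entries. The columns of $g_k$ are non-zero and have non-negative integer entries, so $\|g_k^{-1}v_\theta\|_1\le\|v_\theta\|_1$. Therefore the integral of $(\Phi_{g_k}^{-1})^*\omega_k$ over a fixed orbit segment in direction $\theta$ is $O(2^{-k})$. Letting $k\to\infty$ in \eqref{eq:telescope}, we see that the integral of $\omega_0$ over the segment equals the increment of $F$. So the non-constant function
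\[
(p,s)\mapsto e^{2\pi i(s-F(p))}
\]
on $X^\circ\times\R/\Z$ is invariant under the flow.
\end{proof}

\subsection{Extensions of the punctured torus}
Now let $X=\R^2/\Z^2$ and $\Sigma=\{0\}$. An extension is given by a pair $A,B\in G$. Up to isomorphism, its flow in a direction in the positive quadrant multiplies the $G$-coordinate on the right by $A$ at each crossing of a vertical side of the unit square, and by $B$ at each crossing of a horizontal side. Recording these crossings by the letters $\la$ and $\lb$ gives the cutting sequence of the orbit, which is a Sturmian word when the slope is irrational.

Consider the substitutions
\[
\sigma_{\sR}:\la\mapsto\la,\ \lb\mapsto\la\lb,\qquad
\sigma_{\sS}:\la\mapsto\lb\la,\ \lb\mapsto\lb,
\]
and for a positive word $g$ let $\sigma_g$ be the corresponding composition. We use two classical facts.

First, if $v\in g\R_{\ge0}^2$ has irrational slope, then the bi-infinite cutting sequence of a non-singular orbit in direction $v$ is, up to a shift, the image under $\sigma_g$ of a cutting sequence in direction $g^{-1}v$. See \cite[Chapter 6]{Fogg}.

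Second, by Nielsen's theorem, two automorphisms of the free group on $\la,\lb$ with the same abelianization differ by an inner automorphism.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for $SU(2)$]
Fix a small $\mu$ and a set $\mathcal M$ as in Proposition~\ref{prop:steer}. Let $\delta>0$ be small in terms of these. Implied constants below may depend on $\mu$ and $\mathcal M$, but not on $\delta$ or $k$.

\emph{The action on traces.} Attach to a pair $(A,B)$ in $SU(2)$ the triple
\[
(\tau_1,\tau_2,\tau_3)=(\tr B,\tr A,\tr AB).
\]
By the Cayley--Hamilton theorem, the moves $(A,B)\mapsto(A,-A^2B)$ and $(A,B)\mapsto(-B^2A,B)$ act on triples respectively by
\begin{align*}
\tau_1'&=\tau_1-\tau_2\tau_3,&\tau_2'&=\tau_2,&\tau_3'&=\tau_3+\tau_1'\tau_2,\\
\tau_1'&=\tau_1,&\tau_2'&=\tau_2-\tau_1\tau_3,&\tau_3'&=\tau_3+\tau_1\tau_2'.
\end{align*}
Let $\sR^2$ and $\sS^2$ act on $Z=\R^3$ by these two bijections. Both preserve
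\[
J=\tau_1^2+\tau_2^2+\tau_3^2-\tau_1\tau_2\tau_3 .
\]
Put $x=\tau_1/\delta$, $y=\tau_2/\delta$, $p_0=(\delta,-\delta,-3\mu/2)$ and
\[
Z_0=\{J=J(p_0),\ \ |\tau_1|,|\tau_2|\le3\delta,\ \ -2\mu\le\tau_3\le-\mu\}.
\]

These data are $\mu$-slow. Indeed, take a point of $Z_0$ with $|\tau_1|,|\tau_2|\le2\delta$, and apply a generator or its inverse. The first two entries stay at most $3\delta$ in absolute value. The third changes by $O(\delta^2)$, so it stays negative, and the invariance of $J$ forces it to be $-3\mu/2+O(\delta^2)$. So the image lies in $Z_0$. The shear parameter $\mu'$ is the value of $-\tau_3$ at the point for a generator, and at its image for an inverse.

\emph{The pair.} Identify $SU(2)$ with the unit quaternions. If $A=\tau_2/2+\mathbf a$ and $B=\tau_1/2+\mathbf b$, with $\mathbf a,\mathbf b\in\R^3$ imaginary, then
\begin{equation}\label{eq:angle}
\mathbf a\cdot\mathbf b=\tau_1\tau_2/4-\tau_3/2 .
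\end{equation}
So there is a pair $(A,B)$ with triple $p_0$, and its axes are nearly perpendicular. Choose $\delta$ to be twice the cosine of an irrational multiple of $\pi$. Then the closed subgroup generated by $A$ and $B$ contains two distinct circles, so it is $SU(2)$.

Let $\theta\in\mathcal C$, with its sequence $g_k$. Call $\sigma_{g_k}(\la)$ and $\sigma_{g_k}(\lb)$ the \emph{words of level $k$}, and let $A_k,B_k$ be their values at $(A,B)$. Inverting both members of a pair does not change its triple. So by Nielsen's theorem the triple of $(\pm A_k,\pm B_k)$ is $p_0g_k$, for a suitable choice of signs. Put $\lambda_k=2^{-k}\delta$. By (b) and \eqref{eq:angle}, the elements $A_k$ and $B_k$ act on $\R^3$ as rotations through angles $\pi+O(\lambda_k)$, about nearly perpendicular axes.

\emph{An almost invariant line.} Let $\mathbf n_k$ be a unit vector perpendicular to both axes. Each of $A_k,B_k$ sends it to $-\mathbf n_k+O(\lambda_k)$. The elements $A_{k+1}$ and $B_{k+1}$ are words of bounded length in $A_k,B_k$. These lengths are odd, because $m_{k+1}\in\Gamma(2)$. Thus $A_{k+1}$ and $B_{k+1}$ also send $\mathbf n_k$ to $-\mathbf n_k+O(\lambda_k)$.

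Taking inner products with the axes of $A_{k+1}$ and $B_{k+1}$, we see that $\mathbf n_k$ is perpendicular to both up to $O(\lambda_k)$. Hence $\mathbf n_{k+1}=\pm\mathbf n_k+O(\lambda_k)$. The lines $\R\mathbf n_k$ therefore converge to a point $\mathbf l\in\R P^2$, and $A_k,B_k$ move $\mathbf l$ by $O(\lambda_k)$.

The cutting sequence of a non-singular orbit in direction $\theta$ has nested decompositions into words of levels $0,1,2,\dots$. Each word of level $k+1$ consists of a bounded number of words of level $k$. Split a finite subword of the sequence into the maximal words of these decompositions that it contains. Those of level $k$ lie within at most two words of level $k+1$, so their number is bounded. The displacement of $\mathbf l$ is subadditive under products. Hence the value of the subword at $(A,B)$ moves $\mathbf l$ by
\[
O\Bigl(\sum_{k\ge0}\lambda_k\Bigr)=O(\delta).
\]

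Let $g$ denote the $SU(2)$-coordinate. We have shown that along every non-singular orbit the point $g\mathbf l\in\R P^2$ stays within $O(\delta)$ of its initial position. For small $\delta$ no such orbit is equidistributed. Thus $\mathcal C\subset\NE(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $(A^{(j)},B^{(j)})$ be the pair just constructed for $\varepsilon=1/j$. Let $G$ be the closed subgroup of $SU(2)^{\mathbb N}$ generated by the two elements $(A^{(j)})_j$ and $(B^{(j)})_j$. They define a $G$-extension $\rho$ of the once-punctured torus. In each direction, the flow of the $j$-th $SU(2)$-extension is a factor of the flow on $X_\rho$. So $\dim_H\NE(\rho)>1-1/j$ for every $j$.
\end{proof}

\end{document}
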